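\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\Gamma_\alpha}

\begin{document}

\title{Intersections of Cantor sets via squaring the base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha\in(1/3,1/2)$ let $\G$ be the Cantor set of all sums
$\sum_{i\geq1}\epsilon_i\alpha^i$ with $\epsilon_i\in\{0,1\}$, and let
$D_\alpha$ be the set of Hausdorff dimensions of $\G\cap(\G+t)$ as $t$ ranges
over the numbers with exactly one $\{-1,0,1\}$ $\alpha$-expansion. Baker and
Kong determined $D_\alpha$ at and above a transcendental parameter
$\alpha_{KL}\approx0.39433$, and showed that below it $D_\alpha$ contains an
interval. We give a short proof of their theorem.

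The proof needs neither the lexicographic order nor a classification of unique
expansions. It iterates a single step, which replaces $\alpha$ by $\alpha^2$ and
relates digit frequencies by the map $y\mapsto(1-y)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(1/3,1/2)$ and consider the Cantor set
$$\G:=\Big\{\sum_{i=1}^\infty\epsilon_i\alpha^i:\epsilon_i\in\{0,1\}\Big\},
\qquad\text{of Hausdorff dimension}\quad h_\alpha:=\frac{\log2}{-\log\alpha}.$$
How large can its intersection with a translate $\G+t$ be? The two sets meet
exactly when $t=\sum_{i\geq1}t_i\alpha^i$ for some digits $t_i\in\{-1,0,1\}$.
Such a sequence $(t_i)$ is an \emph{$\alpha$-expansion} of $t$, and it is
\emph{unique} if $t$ has no other. In that case the size of the intersection is
governed by the zeros of $(t_i)$; see \cite{LX,KLD} for background. Put
$$D_\alpha:=\big\{\dim_H(\G\cap(\G+t)):
t\text{ has a unique $\alpha$-expansion}\big\}.$$
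Our purpose is to give a simple proof of the main theorem of Baker and Kong
\cite{BK}.

\begin{theorem}[Baker and Kong]\label{th:main}
The following hold for a certain transcendental number
$\alpha_{KL}\approx0.39433$.
\begin{enumerate}
\item If $\alpha_{KL}<\alpha<1/2$, then for some integer $n^*\geq0$
$$D_\alpha=\{0,h_\alpha\}\cup
\Big\{-h_\alpha\sum_{i=1}^n\Big(\frac{-1}{2}\Big)^i:1\leq n\leq n^*\Big\}.$$
\item If $\alpha=\alpha_{KL}$, then
$$D_\alpha=\Big\{0,h_\alpha,\frac{h_\alpha}{3}\Big\}\cup
\Big\{-h_\alpha\sum_{i=1}^n\Big(\frac{-1}{2}\Big)^i:1\leq n<\infty\Big\}.$$
\item If $1/3<\alpha<\alpha_{KL}$, then $D_\alpha$ contains an interval.
\end{enumerate}
\end{theorem}

Their second theorem takes only a few more lines, so we include it.

\begin{theorem}[Baker and Kong]\label{th:full}
The equality $D_\alpha=[0,h_\alpha]$ holds precisely when
$\alpha\leq\frac{3-\sqrt5}{2}$.
\end{theorem}

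The proof of Theorem \ref{th:main} in \cite{BK} imports three descriptions of
unique expansions from Kong, Li and Dekking \cite{KLD}: a list of periodic tails
for $\alpha>\alpha_{KL}$, a list of periodic and aperiodic tails at
$\alpha_{KL}$, and a subshift of finite type for $\alpha<\alpha_{KL}$. These
extend work of Glendinning and Sidorov \cite{GS1}, and rest on the
lexicographic theory of quasi-greedy expansions. The zeros in the resulting
Thue--Morse type words must then be counted. Cai and Komornik \cite{CK} treat
larger alphabets and count in a different way, but they too import the
classification.

We bypass both the classification and the counting. After a change of variable,
the tails of a unique expansion form an orbit of a tent map that avoids a hole.
Every second point of this orbit, suitably rescaled, is an orbit of the same kind
with $\alpha^2$ in place of $\alpha$. This step preserves a normalised size
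$\theta$ of the hole, and the three cases of Theorem \ref{th:main} are
$\theta>1$, $\theta=1$ and $\theta<1$. Up to the factor $h_\alpha$, the numbers
in (2) are the orbit $1,0,\frac12,\frac14,\frac38,\ldots$ and the fixed point
$\frac13$ of $y\mapsto(1-y)/2$. We quote only two results: the mass distribution
principle, and a theorem of Mahler which is needed just for the transcendence of
$\alpha_{KL}$.

The ingredients have a history. Allouche and Cosnard \cite{AC2} connected unique
expansions with unimodal maps. The work closest to our method is that of
Allouche, Clarke and Sidorov \cite{ACS}, who studied periodic unique expansions
on two digits by means of trapezoidal maps and a doubling substitution. Their
paper contains lexicographic counterparts of Lemmas \ref{lem:up} and
\ref{lem:down}; see also \cite{KSZ} for the use of substitutions. The squaring
step is the classical period-doubling renormalisation. Period doubling was
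studied for trapezoidal maps in \cite{BS} and for tent maps with a gap in
\cite{ZB}, and the product by which we normalise appears as a critical hole size
for the doubling map in \cite{GS2}. Our contribution is to carry out this
renormalisation on the numerical values of the tails, in coordinates where it
proves all of Theorem \ref{th:main} at once.

Section \ref{sec:pre} contains three known facts, with proofs. Theorems
\ref{th:main} and \ref{th:full} are proved in Sections \ref{sec:main} and
\ref{sec:full}, and Section \ref{sec:ex} works out a few parameters.

\section{Preliminaries}\label{sec:pre}

Fix $\alpha\in(1/3,1/2)$, and write
$$L:=\frac{\alpha}{1-\alpha}\in(1/2,1),\qquad c:=1-L.$$
The three intervals $\alpha(j+[-L,L])$, $j\in\{-1,0,1\}$, cover $[-L,L]$, so
every point of $[-L,L]$ has an $\alpha$-expansion. The \emph{tails} of a digit
sequence $(t_i)$ are the numbers $r_i:=\sum_{k\geq1}t_{i+k}\alpha^k$, $i\geq0$.
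They satisfy
$$|r_i|\leq L\qquad\text{and}\qquad r_{i-1}=\alpha(t_i+r_i).$$
We begin with a form of the standard test for uniqueness
(cf.~\cite[Section 2]{KLD}).

\begin{lemma}\label{lem:unique}
If $|r_i|<c$ for all $i\geq1$, then $(t_i)$ is unique. Conversely, if $(t_i)$ is
unique and is neither $1^\infty$ nor $(-1)^\infty$, then $|r_i|<c$ for all large
$i$.
\end{lemma}

\begin{proof}
If a second expansion, with tails $r_i'$, first differs from $(t_i)$ at position
$i$, then $|r_i-r_i'|\geq1$ and so $|r_i|\geq c$. This proves the first claim.

Now let $(t_i)$ be unique and $r_i\geq c$. Then $r_i-1\in[-L,L]$. Hence $t_i=1$,
since otherwise we could increase $t_i$ by one and continue with an expansion of
$r_i-1$. As $r_i\leq L$, we get $r_{i-1}=\alpha(1+r_i)\geq r_i\geq c$, and by
repetition $t_1=\cdots=t_i=1$. So $r_i\geq c$ can hold infinitely often only for
$1^\infty$. The case $r_i\leq-c$ is symmetric.
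\end{proof}

Let $N_n$ be the number of zeros among $t_1,\ldots,t_n$, and let
$\underline d:=\liminf N_n/n$. The next formula goes back to Li and Xiao
\cite{LX}.

\begin{lemma}\label{lem:dim}
If $(t_i)$ is the unique expansion of $t$, then
$\dim_H(\G\cap(\G+t))=h_\alpha\underline d$.
\end{lemma}

\begin{proof}
By uniqueness, two points $\sum\epsilon_i\alpha^i$ and $\sum\epsilon_i'\alpha^i$
of $\G$ have difference $t$ exactly when $\epsilon_i-\epsilon_i'=t_i$ for all
$i$. So $E:=\G\cap(\G+t)$ consists of the sums in which $\epsilon_i$ is free
where $t_i=0$ and is prescribed elsewhere. Fixing
$\epsilon_1,\ldots,\epsilon_n$ splits $E$ into $2^{N_n}$ pieces, of diameter at
most $\alpha^n$ and at mutual distance at least $c\alpha^n$. These covers give
$\dim_HE\leq h_\alpha\underline d$.

Let $\mu$ be the measure giving each such piece mass $2^{-N_n}$, and let
$0<\delta<\underline d$. An interval $U$ with $c\alpha^{n+1}\leq|U|<c\alpha^n$
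meets at most one piece, so for large $n$
$$\mu(U)\leq2^{-\delta n}\leq\big(|U|/(c\alpha)\big)^{\delta h_\alpha}.$$
The mass distribution principle \cite[Chapter 4]{F} gives
$\dim_HE\geq\delta h_\alpha$.
\end{proof}

Finally, let $P(a):=\prod_{k\geq0}(1-a^{2^k})$. For $0<a\leq1/2$ we have
\begin{equation}\label{eq:P}
P(a)=(1-a)P(a^2)\qquad\text{and}\qquad 1-\frac{a}{1-a}\leq P(a)<1-a,
\end{equation}
where the lower bound comes from $P(a)\geq1-\sum_ka^{2^k}$. Define
\begin{equation}\label{eq:theta}
\theta(\alpha):=\frac{1-2c}{(1-\alpha)P(\alpha)}
=\frac{3\alpha-1}{(1-\alpha)^2P(\alpha)}.
\end{equation}
This function is continuous and strictly increasing on $[1/3,1/2]$, with
$\theta(1/3)=0$ and $\theta(1/2)>1$. Let $\alpha_{KL}\approx0.39433$ be the
solution of $\theta(\alpha)=1$.

This is the constant of \cite{KL,BK}. Indeed
$P(\alpha)=\sum_{i\geq0}(1-2\tau_i)\alpha^i$, where $(\tau_i)$ is the
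Thue--Morse sequence, so $\theta(\alpha)=1$ rearranges to
$\sum_{i\geq1}(1+\tau_i-\tau_{i-1})\alpha^i=1$. Its transcendence follows as in
\cite{AC1,KL}.

\begin{lemma}\label{lem:trans}
The number $\alpha_{KL}$ is transcendental.
\end{lemma}

\begin{proof}
Mahler \cite{M} proved that $P(z)$ is transcendental for every algebraic $z$
with $0<|z|<1$. But $P(\alpha_{KL})=(3\alpha_{KL}-1)/(1-\alpha_{KL})^2$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

Let $\Omega$ be the set of sequences $s=(s_i)_{i\geq1}$ with $s_i=\pm1$. Denote
by $\underline f(s)$ and $\overline f(s)$ the lower and upper frequency of $-1$
in $s$, and put $J(s):=[\underline f(s),\overline f(s)]$.

Given $s\in\Omega$ and $a\in(0,1/2)$, the equations
\begin{equation}\label{eq:x}
x_i=s_i(1-ax_{i+1}),\qquad i\geq1,
\end{equation}
have exactly one bounded solution $x_i=x_i(s,a)$, because the right hand side is
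a contraction in the supremum norm. This solution satisfies $|x_i|\leq1/(1-a)$.
Consequently $x_i$ has sign $s_i$, and
\begin{equation}\label{eq:abs}
|x_i|=1-ax_{i+1}\geq1-\frac{a}{1-a}>0.
\end{equation}
In other words, $(x_i)$ is an orbit of the tent map $x\mapsto(1-|x|)/a$. For
$\theta>0$ let
$$X_\theta(a):=\{s\in\Omega:|x_i(s,a)|>\theta P(a)\text{ for all }i\geq1\}.$$
Deleting initial terms of $s$ preserves both $J(s)$ and membership of
$X_\theta(a)$. The sequence $(-1)^\infty$ attains $|x_i|=1/(1-a)$ for every $i$,
so
\begin{equation}\label{eq:nonempty}
X_\theta(a)\neq\emptyset\iff(-1)^\infty\in X_\theta(a)\iff\theta(1-a)P(a)<1.
\end{equation}

Our first lemma expresses $D_\alpha$ in these terms.

\begin{lemma}\label{lem:fold}
Let $\alpha\in(1/3,1/2)$ and $\theta=\theta(\alpha)$. Then
$$D_\alpha\supseteq\{0\}\cup\{h_\alpha\underline f(s):s\in X_\theta(\alpha)\},$$
with equality if $\theta\geq1$.
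\end{lemma}

\begin{proof}
Consider a digit sequence with $t_ir_i\leq0$ for all $i\geq1$. Put $s_i=-1$ if
$t_i=0$ and $s_i=1$ otherwise, so that $\underline d=\underline f(s)$. In these
two cases $|r_{i-1}|$ equals $\alpha|r_i|$ and $\alpha(1-|r_i|)$ respectively.
In terms of $g_i:=(1-2|r_i|)/(1-\alpha)$, both relations read
$g_{i-1}=1-\alpha s_ig_i$. Thus $(s_ig_i)$ is the bounded solution of
\eqref{eq:x} for $a=\alpha$, and $|x_i(s,\alpha)|=g_i$. By \eqref{eq:theta},
\begin{equation}\label{eq:dict}
s\in X_\theta(\alpha)\iff|r_i|<c\text{ for all }i\geq1.
\end{equation}

Every $s\in X_\theta(\alpha)$ arises in this way: put zeros where $s_i=-1$, and
let the other digits alternate between $1$ and $-1$. Then $t_ir_i\leq0$, since
an alternating sum with decreasing terms has the sign of its first term. This
expansion is unique by \eqref{eq:dict} and Lemma \ref{lem:unique}, so
$h_\alpha\underline f(s)\in D_\alpha$ by Lemma \ref{lem:dim}. The unique
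expansions $(\pm1)^\infty$ give dimension $0$.

Now let $\theta\geq1$. Then $1-2c\geq(1-\alpha)P(\alpha)\geq1-2\alpha$ by
\eqref{eq:P}, so $c\leq\alpha$. Take a unique expansion other than
$(\pm1)^\infty$. After deleting initial digits, which does not change
$\underline d$, we have $|r_i|<c$ for all $i\geq0$ by Lemma \ref{lem:unique}.
This forces $t_ir_i\leq0$, as otherwise $|r_{i-1}|>\alpha\geq c$. So
\eqref{eq:dict} gives $s\in X_\theta(\alpha)$, and the dimension is
$h_\alpha\underline f(s)$.
\end{proof}

We now introduce the period-doubling substitution and its action on frequencies:
$$\rho(s):=(1,-s_1,1,-s_2,1,-s_3,\ldots),\qquad\phi(y):=\frac{1-y}{2}.$$
If $-1$ occurs $k$ times in the first $n$ terms of $s$, then it occurs $n-k$
times in the first $2n$ terms of $\rho(s)$. Hence
\begin{equation}\label{eq:freq}
J(\rho(s))=\phi(J(s)).
\end{equation}
The next two lemmas pass between $a$ and $a^2$ with $\theta$ unchanged. In both,
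$a\in(0,1/2)$ and $p:=1/(1+a)$, so that $p=1-ap$.

\begin{lemma}\label{lem:up}
For all $s\in\Omega$ and $k\geq1$,
\begin{equation}\label{eq:double}
x_{2k}(\rho(s),a)=-(1-a)\,x_k(s,a^2)\qquad\text{and}\qquad
x_{2k-1}(\rho(s),a)\geq p.
\end{equation}
Moreover, $\rho(s)\in X_\theta(a)$ if and only if $s\in X_\theta(a^2)$.
\end{lemma}

\begin{proof}
Let $y_k=x_k(s,a^2)$, and define $x_{2k}:=-(1-a)y_k$ and $x_{2k-1}:=1-ax_{2k}$.
Then
$$-s_k(1-ax_{2k+1})=-s_k(1-a)(1-a^2y_{k+1})=x_{2k},$$
so $(x_i)$ is the bounded solution of \eqref{eq:x} for $\rho(s)$. From
$|y_k|\leq1/(1-a^2)$ we get $|x_{2k}|\leq p\leq x_{2k-1}$. This proves
\eqref{eq:double}, and shows that $\rho(s)\in X_\theta(a)$ exactly when
$(1-a)|y_k|>\theta P(a)$ for all $k$. By \eqref{eq:P} this says that
$s\in X_\theta(a^2)$.
\end{proof}

\begin{lemma}\label{lem:down}
If $\theta\geq1$, then every $s\in X_\theta(a)$ ends with $(-1)^\infty$, or ends
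with $\rho(s')$ for some $s'\in X_\theta(a^2)$.
\end{lemma}

\begin{proof}
We may assume that $s_j=1$ for some $j\geq2$. Then $x_j+ax_{j+1}=1=p+ap$, so
$x_m\geq p$ for $m=j$ or $m=j+1$. Since $x_m=1-ax_{m+1}$, it follows that
$x_{m+1}\leq p$. Also $x_{m+1}>-p$, because \eqref{eq:abs} and \eqref{eq:P} give
$$1-a+a^2x_{m+1}=|x_{m-1}|>P(a)\geq(1-a)\Big(1-\frac{a^2}{1-a^2}\Big)=1-a-a^2p.$$
Therefore $1-ax_{m+2}=|x_{m+1}|\leq p$, that is, $x_{m+2}\geq p$. By induction
$x_m,x_{m+2},x_{m+4},\ldots$ are all at least $p$, so
$s_m=s_{m+2}=\cdots=1$. Thus $(s_m,s_{m+1},\ldots)=\rho(s')$ for some
$s'\in\Omega$, and $s'\in X_\theta(a^2)$ by Lemma \ref{lem:up}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Transcendence is Lemma \ref{lem:trans}. Put $\theta=\theta(\alpha)$,
$a_n=\alpha^{2^n}$ and $X_n=X_\theta(a_n)$ for $n\geq0$. By Lemma
\ref{lem:fold} it suffices to study $F:=\{\underline f(s):s\in X_0\}$. Note that
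$P(a_n)\to1$, and that the intervals $\phi^n([0,1])$ shrink to the point $1/3$.
Lemma \ref{lem:up} and \eqref{eq:freq} show that
\begin{equation}\label{eq:lift}
\text{if $s\in X_n$ and $J(s)=\{y\}$, then $\phi^n(y)\in F$.}
\end{equation}

\emph{Statement (3).} Here $\theta<1$, so $\theta P(a_n)<1-a_n/(1-a_n)$ for some
$n$. Then $X_n=\Omega$ by \eqref{eq:abs}. Every frequency $y\in[0,1]$ occurs in
$\Omega$, so $F$ contains the interval $\phi^n([0,1])$.

\emph{Statements (1) and (2).} Here $\theta\geq1$. By \eqref{eq:nonempty} and
\eqref{eq:lift}, $\phi^n(1)\in F$ whenever $X_n\neq\emptyset$. Conversely, take
$s\in X_0$ and apply Lemma \ref{lem:down} repeatedly. If we reach an element of
$X_n$ that ends with $(-1)^\infty$, then $\underline f(s)=\phi^n(1)$ by
\eqref{eq:freq}. If we never do, then $X_n\neq\emptyset$ and
$J(s)\subseteq\phi^n([0,1])$ for every $n$, so $\underline f(s)=1/3$. The values
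$\phi^n(1)$ are those in the theorem:
$$\phi^0(1)=1,\qquad\phi(1)=0,\qquad
\phi^{n+1}(1)=-\sum_{i=1}^n\Big(\frac{-1}{2}\Big)^i.$$

It remains to see which of them occur. The numbers
$b_n:=\theta(1-a_n)P(a_n)$ start at $b_0=1-2c<1$ and increase strictly to
$\theta$. By \eqref{eq:nonempty}, $X_n\neq\emptyset$ exactly when $b_n<1$.

If $\theta>1$, there is a largest $N$ with $b_N<1$. Then
$F=\{\phi^n(1):0\leq n\leq N\}$, which is (1) with $n^*=\max\{N-1,0\}$.

If $\theta=1$, then every $X_n$ is non-empty, and (2) follows once we show that
$1/3\in F$. Define $\omega\in\Omega$ by $\omega_{2k-1}=1$ and
$\omega_{2k}=-\omega_k$. Then $\rho(\omega)=\omega$, so $J(\omega)=\{1/3\}$ by
\eqref{eq:freq}. We prove that $|x_i(\omega,a)|>P(a)$ for all $a\in(0,1/2)$ by
induction on $i$. Indeed, \eqref{eq:double} gives
\begin{align*}
x_{2k-1}(\omega,a)&\geq1/(1+a)>1-a>P(a),\\
|x_{2k}(\omega,a)|&=(1-a)|x_k(\omega,a^2)|>(1-a)P(a^2)=P(a).
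\end{align*}
Hence $\omega\in X_0$, as required.
\end{proof}

\section{Proof of Theorem \ref{th:full}}\label{sec:full}

Here we follow the idea of \cite{BK}, with Lemma \ref{lem:unique} in place of
lexicographic comparisons. Observe that $\alpha\leq\frac{3-\sqrt5}{2}$ is
equivalent to $\alpha\leq c$.

\begin{proof}[Proof of Theorem \ref{th:full}]
Let $\alpha\leq c$. A sequence with infinitely many non-zero digits, alternating
in sign, has $|r_i|<\alpha\leq c$ for all $i$, and so is unique. Its zeros can be
given any frequency in $[0,1]$. Thus $D_\alpha=[0,h_\alpha]$ by Lemma
\ref{lem:dim}.

Let $\alpha>c$, and choose $k\geq2$ with $\alpha-\alpha^k\geq c$. If $t_i\neq0$
is followed by $k-1$ zeros, then $|r_{i-1}|\geq\alpha-\alpha^k\geq c$. By Lemma
\ref{lem:unique} this happens only finitely often in a unique expansion. Such an
expansion therefore ends with $0^\infty$ or has $\underline d\leq1-1/k$. So
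$D_\alpha$ misses the interval $((1-1/k)h_\alpha,h_\alpha)$.
\end{proof}

\section{Examples}\label{sec:ex}

The tests in Section \ref{sec:main} are finite computations, since
$$\theta P(a_n)=\frac{3\alpha-1}{(1-\alpha)^2}
\prod_{k=0}^{n-1}\frac{1}{1-\alpha^{2^k}}.$$

\begin{example}
For $\alpha=0.395$ we find $b_2\approx0.966$ and $b_3\approx1.014$, so
$D_\alpha=\{0,h_\alpha/2,h_\alpha\}$. For $\alpha=2/5$ we find $b_2=29/27$, so
$D_\alpha=\{0,h_\alpha\}$. In particular the value $n^*=0$ does occur in Theorem
\ref{th:main}.
\end{example}

\begin{example}
For $\alpha=0.39$ we have $\theta P(a_1)\approx0.749$ and
$1-a_1/(1-a_1)\approx0.821$. Hence $X_1=\Omega$, and $D_\alpha$ contains
$[0,h_\alpha/2]$.
\end{example}

\end{document}
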